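\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\usepackage{amssymb,latexsym}

\title{Triangles in hopfological algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\stab}{A_H\mbox{-}\underline{\mathrm{mod}}}

\begin{document}
\maketitle
\baselineskip 14pt

\tableofcontents

\begin{abstract}
Khovanov proved that modules over a comodule algebra of a
finite-dimensional Hopf algebra, taken up to homotopy, form a
triangulated category. We give a short self-contained proof. One change
of variables in the mapping cone yields both the rotation axiom and the
octahedral axiom. No injective modules, exact structures or results on
Frobenius categories are used.
\end{abstract}


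\section{The homotopy category of a comodule algebra}\label{main}

{\bf Introduction.} In algebra, the usual way to show that a quotient
category is triangulated is to present it as the stable category of a
Frobenius exact category and to apply Happel's theorem
[Ha, Theorem I.2.6]. The axioms are then checked inside the proof of
that theorem.

To a comodule algebra $A$ over a finite-dimensional Hopf algebra $H,$
Khovanov attached a quotient $\stab$ of the category of $A$-modules, and
showed that it is triangulated [Kh, Theorem 1]. He adapts Happel's
proof, to which he refers for the rotation and octahedral axioms. Later
Qi [Q, Section 3] constructed a Frobenius exact structure on
$A$-modules, so that Happel's theorem applies as it stands. The related
derived categories have also been treated by means of model categories
[OT] and $\infty$-categories [GJN].

In this note we prove Khovanov's theorem directly, for all $H$ and $A,$
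with his shift functor and his triangles. We first describe a cone in a
case where it can be computed by a change of variables
(Lemma~\ref{shear}). Rotated triangles and octahedra turn out to be two
instances of this case. The only result we import is that $H$ has a
nonzero left integral and a bijective antipode [LS],
[Mo, Theorem 2.1.3]. Section~\ref{compl} derives exactness of tensor
products from the same lemma, and says which ingredients come from
earlier work.

\vspace{0.15in}

{\bf Free modules over a Hopf algebra.} Fix a field $k,$ a
finite-dimensional Hopf algebra $H$ over $k$ with counit $\epsilon$ and
antipode $S,$ and a left integral $\Lambda\neq 0,$ so that
$h\Lambda=\epsilon(h)\Lambda$ for $h\in H.$ Modules are left modules,
and $\otimes$ means $\otimes_k.$ The line $k\Lambda\subset H$ is a copy
of the trivial module $k.$ Put
$$Q=H/k\Lambda, \hspace{0.3in} K=\ker(\epsilon).$$

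\begin{lemma}\label{free}
For any $H$-module $V,$ the $H$-modules $H\otimes V$ and $V\otimes H$
are free.
\end{lemma}

\emph{Proof:} Let $V_0$ be the vector space underlying $V.$ The
$H$-linear maps from the free module $H\otimes V_0$ that send
$h\otimes m$ to $h\cdot(1\otimes m)$ and to $h\cdot(m\otimes 1)$ have the
respective inverses
$$h\otimes m\mapsto \sum h_{(1)}\otimes S(h_{(2)})m, \hspace{0.3in}
  m\otimes h\mapsto \sum h_{(2)}\otimes S^{-1}(h_{(1)})m.
  \hspace{0.2in}\square$$

\vspace{0.1in}

{\bf The homotopy category.} Let $A$ be a left $H$-comodule algebra,
that is, an algebra with a coaction $A\to H\otimes A$ which is a
homomorphism of unital algebras. For an $H$-module $V$ and an $A$-module
$X,$ the coaction makes $V\otimes X$ an $A$-module. This is functorial
in $V$ and $X,$ and we have $k\otimes X=X$ and
$(V\otimes W)\otimes X=V\otimes(W\otimes X).$ Write
$$PX=H\otimes X, \hspace{0.3in} TX=Q\otimes X.$$
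There is an exact sequence of $A$-modules, natural in $X,$
$$0\lra X\stackrel{\lambda}{\lra} PX\lra TX\lra 0,
  \hspace{0.3in} \lambda x=\Lambda\otimes x.$$
The image of $\xi\in PX$ in $TX$ is denoted $\overline{\xi}.$

An $A$-module map is \emph{null-homotopic} if it factors through some
$PN.$ Such maps form an ideal, since $P$ is additive, and $\stab$ is the
quotient of the category of $A$-modules by this ideal. It is an additive
category in which each $PN$ is a zero object. So is $F\otimes N$ for
each free $H$-module $F,$ because $P$ commutes with direct sums.

\begin{lemma}\label{factor}
Each null-homotopic map out of $X$ factors through $\lambda:X\to PX.$
\end{lemma}

\emph{Proof:} The cokernel $Q\otimes H$ of the inclusion
$\Lambda\otimes\Id:H\to H\otimes H$ is free, so the inclusion splits.
Hence $\lambda:PN\to PPN$ has a left inverse $\rho.$ Any $f:X\to PN$
then satisfies $f=\rho\lambda f=\rho\,(Pf)\,\lambda.$ $\square$

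\vspace{0.15in}

{\bf The shift functor.} By Lemma~\ref{free}, the module
$V\otimes PN=(V\otimes H)\otimes N$ is zero in $\stab.$ Thus each
functor $V\otimes -,$ and $T$ in particular, descends to an additive
endofunctor of $\stab.$

\begin{prop}\label{shift}
$T$ is an autoequivalence of $\stab,$ with inverse $K\otimes -.$
\end{prop}

\emph{Proof:} The surjections $H\to Q$ and
$\epsilon\otimes\Id:H\otimes Q\to Q$ have free sources, and kernels $k$
and $K\otimes Q.$ Both projections from their fibre product split, so
$$(K\otimes Q)\oplus H\cong k\oplus(H\otimes Q)$$
(this is Schanuel's lemma). Tensor with $X.$ The free summands contribute
zero objects, leaving a natural isomorphism $K\otimes TX\cong X$ in
$\stab.$ The surjection $\Id\otimes\epsilon:Q\otimes H\to Q$ gives
$T(K\otimes X)\cong X$ in the same way. $\square$

\vspace{0.15in}

{\bf Triangles.} The \emph{cone} of an $A$-module map $u:X\to Y$ is the
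pushout of $u$ and $\lambda,$
$$C_u=(Y\oplus PX)\big/\{(ux,-\lambda x) : x\in X\}.$$
Write $[y,\xi]$ for the class of $(y,\xi).$ The \emph{standard triangle}
of $u$ is
$$X\stackrel{u}{\lra}Y\stackrel{i_u}{\lra}C_u\stackrel{w_u}{\lra}TX,
  \hspace{0.3in} i_u y=[y,0], \hspace{0.2in}
  w_u[y,\xi]=\overline{\xi}.$$
Note that $w_u$ is a cokernel of $i_u$ in the category of $A$-modules. A
triangle in $\stab$ is \emph{distinguished} if it is isomorphic to a
standard one. We name a triangle by its three arrows, and use the same
letter for a module map and for its class in $\stab.$

\begin{lemma}\label{shear}
Let $X\stackrel{u}{\lra}Y\stackrel{p}{\lra}Z\lra 0$ be an exact sequence
of $A$-modules, and $s:Y\to PX$ an $A$-module map with $su=\lambda.$
Define $t:Z\to TX$ by $t(py)=\overline{sy}.$ Then the triangle
$(u,p,-t)$ is distinguished.
\end{lemma}

\emph{Proof:} The map $t$ is well defined since
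$\overline{sux}=\overline{\lambda x}=0.$ The automorphism
$(y,\xi)\mapsto(y,\xi+sy)$ of $Y\oplus PX$ takes $(ux,-\lambda x)$ to
$(ux,0),$ so it induces an isomorphism
$$C_u\cong Z\oplus PX, \hspace{0.3in} [y,\xi]\mapsto(py,\;\xi+sy).$$
Its first component $\phi:C_u\to Z$ is therefore invertible in $\stab,$
and $\phi\, i_u=p.$ The map $w_u+t\phi$ sends $[y,\xi]$ to
$\overline{\xi+sy},$ so it factors through the second component and is
null-homotopic. Thus $(\Id,\Id,\phi)$ is an isomorphism from
$(u,i_u,w_u)$ to $(u,p,-t).$ $\square$

\begin{theorem}[Khovanov]\label{thm}
The functor $T$ and the distinguished triangles make $\stab$ a
triangulated category.
\end{theorem}

\emph{Proof:} We go through Verdier's axioms. Two formal points, the
converse of TR2 and the reduction of TR4 to standard triangles, are left
to the end.

\vspace{0.1in}

\emph{TR1.} By definition, distinguished triangles are closed under
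isomorphism and every morphism begins one. The triangle
$X\stackrel{\Id}{\lra}X\lra 0\lra TX$ is distinguished by
Lemma~\ref{shear} with $s=\lambda.$

\vspace{0.1in}

\emph{TR2. If $(u,v,w)$ is distinguished, so is $(v,w,-Tu).$} We may
take the standard triangle of $u.$ Naturality of $\lambda$ shows that
$$\sigma:C_u\lra PY, \hspace{0.3in} \sigma[y,\xi]=\lambda y+(Pu)\xi$$
is well defined. It satisfies $\sigma i_u=\lambda$ and
$\overline{\sigma[y,\xi]}=(Tu)\overline{\xi}.$ So Lemma~\ref{shear}
applies to $Y\to C_u\to TX\to 0$ with $s=\sigma$ and $t=Tu,$ and
$(i_u,w_u,-Tu)$ is distinguished.

\vspace{0.1in}

\emph{TR3. A commutative square between the first arrows of two
distinguished triangles extends to a morphism of triangles.} We may take
the standard triangles of $u:X\to Y$ and $u':X'\to Y'.$ Let $f:X\to X'$
and $g:Y\to Y'$ be module maps with $gu-u'f$ null-homotopic. By
Lemma~\ref{factor}, $gu-u'f=\alpha\lambda$ for some $\alpha:PX\to Y'.$
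The map
$$(y,\xi)\mapsto(gy+\alpha\xi,\;(Pf)\xi)$$
takes $(ux,-\lambda x)$ to $(u'fx,-\lambda fx).$ It therefore induces
$h:C_u\to C_{u'},$ and $h\,i_u=i_{u'}g,$ $w_{u'}h=(Tf)w_u.$

\vspace{0.1in}

\emph{TR4. Given $X\stackrel{u}{\lra}Y\stackrel{v}{\lra}Z,$ there is a
distinguished triangle}
\begin{equation}\label{oct}
 C_u\stackrel{a}{\lra}C_{vu}\stackrel{b}{\lra}C_v
 \xrightarrow{\;(Ti_u)w_v\;}TC_u
\end{equation}
\emph{with} $a\,i_u=i_{vu}v,$ \ $w_{vu}a=w_u,$ \ $b\,i_{vu}=i_v$
\ \emph{and} \ $w_vb=(Tu)w_{vu}.$ Put
$$a[y,\xi]=[vy,\xi], \hspace{0.3in} b[z,\xi]=[z,(Pu)\xi].$$
The four identities hold already for module maps. To see that
(\ref{oct}) is distinguished, we apply Lemma~\ref{shear} to
\begin{equation}\label{mv}
 C_u\xrightarrow{\;(a,\sigma)\;}C_{vu}\oplus PY\stackrel{p}{\lra}C_v
 \lra 0, \hspace{0.3in} p(c,\eta)=bc-[0,\eta].
\end{equation}

This sequence is exact. Indeed, the cokernel of $(a,\sigma)$ is the
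quotient of $Z\oplus PX\oplus PY$ by the elements
$$(0,\xi,(Pu)\xi) \hspace{0.2in}\mbox{and}\hspace{0.2in}
  (vy,0,\lambda y),$$
since the relations $(vux,-\lambda x,0)$ of $C_{vu}$ are differences of
these. The surjection $(z,\xi,\eta)\mapsto(z,(Pu)\xi-\eta)$ onto
$Z\oplus PY,$ which induces $p,$ has the first family as its kernel and
takes the second onto the relations of $C_v.$

The map $\lambda-(Pi_u)\sigma:C_u\to PC_u$ vanishes on $i_u(Y),$ because
$\sigma i_u=\lambda$ and $\lambda$ is natural. Hence it equals $e\,w_u$
for some $e:TX\to PC_u.$ Define
$$s:C_{vu}\oplus PY\lra PC_u, \hspace{0.3in}
  s(c,\eta)=e\,w_{vu}c+(Pi_u)\eta.$$
Then $s\circ(a,\sigma)=e\,w_u+(Pi_u)\sigma=\lambda,$ as the lemma
requires. Since $[z,\eta]=p(i_{vu}z,-\eta),$ we find
$$t[z,\eta]=\overline{s(i_{vu}z,-\eta)}=-(Ti_u)\overline{\eta},$$
that is, $-t=(Ti_u)w_v.$ Discarding the zero object $PY$ from the
triangle given by the lemma, we get (\ref{oct}).

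\vspace{0.1in}

\emph{The two formal points.} From here on we work in $\stab.$ We claim
that two distinguished triangles with the same first arrow are
isomorphic by a map of the form $(\Id,\Id,h).$ TR3 gives such morphisms
in both directions, so it is enough to invert an endomorphism
$(\Id,\Id,\Id+n)$ of a distinguished triangle $(u,v,w)$ with third
object $Z.$ Here $nv=0$ and $wn=0.$ Apply TR3 to the pair $(0,n),$ from
$(v,w,-Tu)$ to the standard triangle $0\to Z\stackrel{\Id}{\to}Z\to 0.$
This gives $n=mw$ for some $m.$ Then $n^2=mwn=0,$ and $\Id+n$ is
invertible.

By the claim, arbitrary distinguished triangles on $u,$ $v$ and $vu$ can
be replaced by the standard ones, so TR4 holds for them too. Finally,
suppose that $(v,w,-Tu)$ is distinguished. Rotating it twice, and the
standard triangle of $u$ three times, we get distinguished triangles
$(-Tu,-Tv,-Tw)$ and $(-Tu,-Ti_u,-Tw_u).$ They are isomorphic by the
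claim. As $T$ is fully faithful, $(u,v,w)$ is isomorphic to
$(u,i_u,w_u),$ and is distinguished. $\square$


\section{Complements}\label{compl}

{\bf Tensor products.} To see that $H$-modules act on $\stab$ by exact
functors, Khovanov uses a formula of Radford for the coproduct of
$\Lambda$ [Kh, Lemma 2]. Lemma~\ref{shear} gives exactness without this
formula.

\begin{corollary}
For any $H$-module $V,$ the endofunctor $V\otimes -$ of $\stab$ is
exact.
\end{corollary}

\emph{Proof:} The inclusion
$\Id\otimes\Lambda:H\otimes V\to H\otimes V\otimes H$ has the free
cokernel $H\otimes V\otimes Q,$ and so has a left inverse $\rho.$ The
$H$-linear map
$$r:V\otimes H\lra H\otimes V, \hspace{0.3in}
  r(m\otimes h)=\rho(\Lambda\otimes m\otimes h)$$
takes $m\otimes\Lambda$ to $\Lambda\otimes m.$ It induces a map
$\theta:V\otimes TX\to T(V\otimes X),$ natural in $X.$ If $u,p,s,t$ are
as in Lemma~\ref{shear}, then so are
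$$\Id\otimes u, \hspace{0.2in} \Id\otimes p, \hspace{0.2in}
  (r\otimes\Id)(\Id\otimes s), \hspace{0.2in} \theta(\Id\otimes t).$$
Up to isomorphism, every distinguished triangle comes from that lemma:
use the presentation $X\to Y\oplus PX\to C_u\to 0$ and $s(y,\xi)=-\xi.$
Hence $V\otimes -,$ together with $\theta,$ preserves distinguished
triangles. In particular, $X\to PX\to TX\to 0$ with $s=\Id$ gives a
distinguished triangle
$$V\otimes X\lra V\otimes PX\lra V\otimes TX
  \stackrel{-\theta}{\lra}T(V\otimes X).$$
Its second object is zero, so $\theta$ is invertible in $\stab.$
$\square$

\vspace{0.15in}

{\bf Smaller classes of modules.} The proof of Theorem~\ref{thm} builds
new $A$-modules only by taking finite direct sums, subquotients and
tensor products with $H.$ It therefore applies to any class of modules
closed under these operations, such as the finite-dimensional ones.
These are the classes used in [Kh] to define Grothendieck groups.

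\vspace{0.15in}

{\bf Relation to earlier proofs.} Lemma~\ref{free} is classical, see
[Mo] or [Q, Section 2]. Lemma~\ref{factor} and its proof are those of
[Kh, Lemma 1], except that the splitting comes from freeness of
$Q\otimes H$ instead of injectivity of $H.$ Proposition~\ref{shift} is
[Kh, Proposition 3], where the idea of decomposing $K\otimes Q$ appears.
The use of Schanuel's lemma for such purposes is standard.

The principle that suitable short exact sequences give triangles is
familiar from Frobenius categories [Ha, I.2.7], [Ke]. For comodule
algebras, the splitting $C_u\cong Z\oplus PX$ behind Lemma~\ref{shear}
occurs in [Q, Theorem 2.9]. Beligiannis and Marmaridis [BM] showed that
a factorization property like Lemma~\ref{factor} is enough for a
one-sided triangulation, see also [Li]. Our map in TR3 is that of Happel
and Khovanov, written on elements. The two formal points are well known,
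compare [Ma, Section 2].

The simplification lies in proving Lemma~\ref{shear} first, with an
explicit third arrow, and reading TR2 and TR4 off it. The gain is
largest for the octahedral axiom. In [Kh], following [Ha], one trades
the embedding $Y\to PY$ for an embedding $Y\to PC_u,$ which changes the
models of $TY$ and $C_v,$ and the two embeddings must then be compared.
With the sequence (\ref{mv}) the three cones stay fixed, the four
identities hold for module maps, and the map $s$ is written down using
only naturality of $\lambda.$ The route of [Q] rests on Happel's
verification of the axioms as well. Before invoking it, one checks the
axioms of an exact category, identifies the relative projectives and
injectives, and shows that there are enough of each. None of these steps
is needed here.


\section{References}

\noindent
[BM] A.~Beligiannis and N.~Marmaridis, Left triangulated categories
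arising from contravariantly finite subcategories, \emph{Comm. Algebra}
{\bf 22} (1994), 5021--5036.

\noindent
[GJN] J.~O.~G\'omez, G.~Jasso and M.~Nielsen, Hopfological algebra,
revisited, arXiv:2606.19485.

\noindent
[Ha] D.~Happel, Triangulated categories in the representation theory of
finite dimensional algebras, London Math. Soc. Lecture Note Ser. 119,
Cambridge University Press, 1988.

\noindent
[Ke] B.~Keller, Derived categories and their uses, \emph{Handbook of
algebra,} vol.~1, North-Holland, 1996, 671--701.

\noindent
[Kh] M.~Khovanov, Hopfological algebra and categorification at a root of
unity: the first steps, \emph{J. Knot Theory Ramifications} {\bf 25}
(2016), arXiv:math/0509083.

\noindent
[LS] R.~G.~Larson and M.~E.~Sweedler, An associative orthogonal bilinear
form for Hopf algebras, \emph{Amer. J. Math.} {\bf 91} (1969), 75--94.

\noindent
[Li] Z.-W.~Li, The left (right) triangulated structures of the stable
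categories, arXiv:1309.1364.

\noindent
[Ma] J.~P.~May, The additivity of traces in triangulated categories,
\emph{Adv. Math.} {\bf 163} (2001), 34--73.

\noindent
[Mo] S.~Montgomery, Hopf algebras and their actions on rings, CBMS
Regional Conf. Ser. in Math. 82, AMS, 1993.

\noindent
[OT] M.~Ohara and D.~Tamaki, Cotorsion pairs in Hopfological algebra,
arXiv:2012.07159.

\noindent
[Q] Y.~Qi, A Rickard equivalence for hopfological homotopy categories,
arXiv:2204.14220.

\end{document}
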